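\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\h}{\mathfrak h}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Bethe ansatz for the double elliptic system]
{Bethe ansatz for the quantum double elliptic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The double elliptic Hamiltonians of Koroteev and Shakirov are built from
difference operators of infinite order, whose eigenfunctions have been sought
as formal series. We solve the eigenvalue problem in entire functions, for any
number $N$ of particles and integer coupling $t=q^{-m}$. Every eigenvalue is
attained by a theta function. These eigenfunctions are parametrized by a
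projective Hermite--Bethe variety, and generically there are exactly $N!$ of
them for each eigenvalue, up to explicit symmetries. We also prove that the
formal eigenfunctions converge at integer coupling.
\end{abstract}

\maketitle

\section{Introduction}

Quantum many-body systems with elliptic interaction have eigenfunctions
expressed by theta functions when the coupling constant is an integer. The
oldest example is Hermite's solution of the Lam\'e equation \cite{WW}, extended
to $N$ particles in \cite{FV2}. Felder and Varchenko \cite{FV1} found its
difference version by applying the algebraic Bethe ansatz to the elliptic
quantum group $E_{\tau,\eta}(sl_2)$; see also Krichever and Zabrodin
\cite{KZ}. They solved the two-body Ruijsenaars operator \cite{R} and showed
that its eigenfunctions are labelled by the points of an algebraic variety,
the Hermite--Bethe variety. Billey \cite{Bi} extended the ansatz to the
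$N$-body Ruijsenaars operator.

At the top of this family stands the double elliptic system \cite{BMMM}, which
is elliptic in both coordinates and momenta and has two nomes $p$ and $w$.
Koroteev and Shakirov \cite{KS} proposed quantum Hamiltonians for it, which
reduce to those of Ruijsenaars at $w=0$. Their commutativity, as formal series
in $w$, has recently been proved by Koroteev \cite{K}.

The eigenvalue problem is less well understood. The candidates for
eigenfunctions are formal instanton series \cite{KS,AKMM,MM}. For $p=0$ the
operators act triangularly on polynomials \cite{KS,GZ}, and for $w=0$ the
series are known to converge in certain domains \cite{LNS}. We know of no
earlier construction of actual eigenfunctions for $N\geq3$ with both nomes
different from zero. The operators have infinitely many terms, so that
evaluation at the zeros of an eigenfunction does not give Bethe equations in
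product form, and no creation operators are available.

Here we solve this problem for all $N$ and all couplings $t=q^{-m}$,
$m=1,2,\dots$. The main result is Theorem \ref{main}. It holds for all values
of the nomes allowed by the convergence condition \eqref{strip}, and no
parameter has to be small. It says that every eigenvalue is attained by an
entire theta function, and it determines all such eigenfunctions for generic
step and eigenvalue. Non-integer couplings are not treated.

We follow the plan of \cite[Sect.~7]{FV1}: collect the Bethe eigenfunctions
into an algebraic variety, study this variety near a point at infinity, and
let algebraicity carry the local result to all eigenvalues. Two things change.
First, the Bethe equations become a rank condition in a finite-dimensional
space of theta functions. (Such spaces were used to find Bloch eigenfunctions
of operators of finite order in \cite{CEO}.) A hidden period in the momenta
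then places the variety inside an abelian variety. Second, the local analysis
is done at vanishing step. There a WKB series turns out to have no monodromy
and no poles, and to converge.

The operators are introduced in Sect.\ \ref{ops}, and the main theorem is the
subject of Sect.\ \ref{bethe}. In Sect.\ \ref{formal} we return to formal
series. We prove their convergence and show that, for small step, the Bethe
eigenfunctions span all formal solutions. Sect.\ \ref{two} describes the case
of two particles, and Sect.\ \ref{proofs} contains the local analysis.

\section{The double elliptic operators}\label{ops}

Let $N\geq2$ and $e(z)=e^{2\pi iz}$. The parameters are $\tau,\sigma$ in the
upper half plane, a step $\hbar\neq0$ and a coupling $\eta$. We set
$p=e(\tau)$, $w=e(\sigma)$, $q=e(\hbar)$, $t=e(\eta)$.

Let $\h=\{x\in\C^N\mid\sum x_i=0\}$, with the standard product $x\cdot y$. The
root lattice $Q=\h\cap\Z^N$ is dual to the weight lattice $P$, the projection
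of $\Z^N$ to $\h$. For $0\leq k<N$ let $\omega_k$ be the projection of
$(1,\dots,1,0,\dots,0)$, with $k$ ones. Put $\rho=\sum\omega_k$ and
$Q_+=\{\gamma\in Q\mid\gamma\cdot\omega_k\geq0\text{ for all }k\}$. Let
\[
\theta(u)=\bigl(e(-u/2)-e(u/2)\bigr)\prod_{l\geq1}(1-p^le(u))(1-p^le(-u)),
\qquad \Delta(x)=\prod_{i<j}\theta(x_i-x_j).
\]
The function $\Delta$ has simple zeros on the \emph{walls}
$x_i-x_j\in\Z+\tau\Z$. Since
$\sum_{i<j}(\lambda_i-\lambda_j)(x_i-x_j)=N\lambda\cdot x$, we have, for
$\lambda\in P$,
\[
\Delta(x+\lambda)=e(\rho\cdot\lambda)\Delta(x),\qquad
\Delta(x+\tau\lambda)=
e\bigl(\rho\cdot\lambda-N(\tau\lambda^2/2+\lambda\cdot x)\bigr)\Delta(x).
\]

With the centre of mass removed, and up to constant factors, the operators of
\cite{KS} are
\begin{equation}\label{O}
O_k\psi(x)=\sum_{\mu\in\omega_k+Q}w^{d(\mu)}\,\Delta(x+\eta\mu)\,\psi(x+\hbar\mu),
\qquad k=0,\dots,N-1.
\end{equation}
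Here $d(\mu)=(\mu^2-\omega_k^2)/2$. It is a non-negative integer and vanishes
precisely on the orbit $S_N\omega_k$. In particular $O_0=\Delta+O(w)$ is
invertible as a power series in $w$.

\begin{thm}[{\cite[Theorem 1.17]{K}}]\label{comm}
Let $0<|p|<1$. The Hamiltonians $H_k=O_0^{-1}O_k$, $1\leq k<N$, commute as
formal power series in $w$ whose coefficients are finite difference operators
with meromorphic coefficients.
\end{thm}

The theorem is stated in \cite{K} for generic $q,t$. Each coefficient of a
commutator is holomorphic in $(x,\hbar,\eta)$ as long as finitely many points
$x+\hbar\mu$ avoid the walls, so it holds for all $\hbar,\eta$. It is the only
result on the double elliptic system that we use.

Following \cite{KS}, we write the eigenvalue problem without inverting $O_0$.
A function $\psi\neq0$ for which the series \eqref{O} converge is an
\emph{eigenfunction} with \emph{eigenvalue}
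$E=(E_0:\dots:E_{N-1})\in\PP^{N-1}$ if
\begin{equation}\label{eig}
E_l\,O_k\psi=E_k\,O_l\psi\qquad\text{for all }k,l.
\end{equation}
For $\eta=0$ the plane wave $e(y\cdot x/\hbar)$, $y\in\h$, is an eigenfunction
with eigenvalue $\vartheta(y)=(\vartheta_0(y):\dots:\vartheta_{N-1}(y))$, where
\[
\vartheta_k(y)=\sum_{\mu\in\omega_k+Q}w^{d(\mu)}e(\mu\cdot y).
\]

\begin{lemma}\label{free}
The $\vartheta_k$ have no common zero, and $\vartheta$ identifies $\PP^{N-1}$
with the quotient of $\h/(Q+\sigma Q)$ by $S_N$. If the $y_i$ are distinct
modulo $\Z+\sigma\Z$, the orbit of $y$ is free and $\vartheta$ is a local
isomorphism at $y$.
\end{lemma}

\begin{proof}
Expanding the product gives
\[
\prod_{i=1}^N\sum_{n\in\Z}w^{n(n-1)/2}e(n(v+y_i))
=\sum_{k=0}^{N-1}\vartheta_k(y)\sum_{l\in\Z}w^{kl+Nl(l-1)/2}e((k+Nl)v).
\]
The $N$ series in $v$ on the right form a basis of a space of theta functions
of order $N$ on $\C/(\Z+\sigma\Z)$. Thus $\vartheta(y)$ is the divisor
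$\sum[\frac12-y_i]$ of the left-hand side, viewed as a point of a complete
linear system. The claims follow from Abel's theorem.
\end{proof}

At $w=0$ the $\vartheta_k$ become the elementary symmetric functions
$\vartheta_k^0$ of $e(y_1),\dots,e(y_N)$. We call $y$ \emph{regular} if
$\vartheta_0(y)\neq0$ and the $y_i$ are distinct modulo $\Z+\sigma\Z$ (modulo
$\Z$ if $w=0$). Near a regular point the functions
$h_k=\vartheta_k/\vartheta_0$, $1\leq k<N$, are local coordinates on $\h$.

\section{Bethe ansatz}\label{bethe}

From now on $\eta=-m\hbar$ with a positive integer $m$, and $M=Nm(m+1)$.

For $\nu\in\h$ let $\Theta(\nu)$ be the space of entire functions $f$ on $\h$
such that $g=f/\Delta^m$ obeys
\[
g(x+\lambda)=g(x),\qquad g(x+\tau\lambda)=e(-\lambda\cdot\nu)g(x),
\qquad\lambda\in P.
\]
The elements of $\B(y,\nu)=e(y\cdot x/\hbar)\,\Theta(\nu)$, for $y,\nu\in\h$,
are called \emph{Bloch functions}. We look for eigenfunctions among them.

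We need a basis of $\Theta(\nu)$ that survives at $p=0$. The Fourier exponents
of $f\in\Theta(\nu)$ lie in $m\rho+Q$. Choose in each class of $m\rho+Q$
modulo $NmP$ an element of minimal length, and let $\R$ be the finite set so
obtained. Comparison of Fourier coefficients shows that the functions
\[
f_b(x;\nu)=\sum_{\lambda\in P}e(m\rho\cdot\lambda+\lambda\cdot\nu)\,
p^{n(b,\lambda)}\,e((b+Nm\lambda)\cdot x),\qquad b\in\R,
\]
form a basis of $\Theta(\nu)$. The exponent
$n(b,\lambda)=b\cdot\lambda+Nm\lambda^2/2$ is an integer. It equals
$((b+Nm\lambda)^2-b^2)/2Nm$, so it is non-negative, and $f_b$ is holomorphic
at $p=0$. For $b_0=-m\rho$ we have
\[
n(b_0,\lambda)=\frac m2\sum_{i<j}(\lambda_i-\lambda_j)(\lambda_i-\lambda_j-1)\geq0,
\]
so we may assume $b_0\in\R$. Note that $n(b_0,\omega_i)=0$. For
$f=\sum c_bf_b$ we record two facts.
\begin{enumerate}
\item[(a)] The Fourier coefficient of $f$ at $b\in\R$ is $c_b$. The one at
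$b_0+Nm\omega_i$ is $\pm e(\omega_i\cdot\nu)c_{b_0}$, with a fixed sign.
\item[(b)] At $p=0$ all Fourier exponents of $f$ lie in $b_0+Q_+$.
\end{enumerate}
Indeed, an exponent $b'$ occurring at $p=0$ is of minimal length in its class,
so that $(b'-b_0)\cdot\omega_i=n(b',\omega_i)\geq0$.

For $\psi=e(y\cdot x/\hbar)f$ we have $O_k\psi=e(y\cdot x/\hbar)\,G_kf$, where
\begin{equation}\label{G}
G_kf(x)=\sum_{\mu\in\omega_k+Q}w^{d(\mu)}e(\mu\cdot y)\,
\Delta(x-m\hbar\mu)\,f(x+\hbar\mu).
\end{equation}
Up to factors of exponential growth, $|\Delta(x)|$ is bounded by
$\exp(\pi N|\im x|^2/\im\tau)$, and $|f(x)|$ by the $m$th power of this
function. Therefore \eqref{G} converges locally uniformly if
\begin{equation}\label{strip}
M(\im\hbar)^2<\im\tau\,\im\sigma .
\end{equation}
The sum is holomorphic in $x,y,\nu,\hbar,p,w$, also where $\hbar$, $p$ or $w$
vanishes. At $\hbar=0$ it equals $\vartheta_k(y)\Delta f$. Let $\Omega$ be the
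set of $\hbar\neq0$ obeying \eqref{strip}. It is connected.

The space $\Theta(\nu)$ suits the coupling $\eta=-m\hbar$ because every term
of \eqref{G} has the same multipliers as $\Delta f$. Thus \eqref{eig} is a
finite system of linear equations for the coefficients $c_b$. Our \emph{Bethe
ansatz equations} are the conditions on $(y,\nu,E)$ for this system to have a
non-zero solution:
\begin{equation}\label{bae}
\text{the vectors }\bigl((E_lG_k-E_kG_l)f_b\bigr)_{k,l},\ b\in\R,
\text{ are linearly dependent.}
\end{equation}
They amount to the vanishing of all $|\R|\times|\R|$ determinants formed from
values of these functions, so they are analytic. They have four sets of
periods.

\begin{lemma}\label{sym}
Let $\beta,\beta'\in Q$. Then
$\B(y+\hbar\beta,\nu+\tau\beta+\beta')=\B(y,\nu)$. The map
\begin{equation}\label{equiv}
\psi(x)\mapsto e\bigl((\beta+\sigma\beta')\cdot x/\hbar\bigr)\,
\psi(x+(m+1)\hbar\beta')
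\end{equation}
is an isomorphism from $\B(y,\nu)$ to
$\B(y+\beta+\sigma\beta',\nu+M\hbar\beta')$. It preserves eigenfunctions and
their eigenvalues. So does the map $\psi(x)\mapsto\psi(s^{-1}x)$, $s\in S_N$,
from $\B(y,\nu)$ to $\B(sy,s\nu)$.
\end{lemma}

\begin{proof}
The statements on the spaces follow from the multipliers. Let $\psi'$ be the
image of $\psi$ under \eqref{equiv}. Replacing $\mu$ by $\mu-\beta'$ in
\eqref{O} gives
\[
O_k\psi'(x)=e\bigl((\beta+\sigma\beta')\cdot x/\hbar-\sigma\beta'^2/2\bigr)\,
(O_k\psi)(x+m\hbar\beta').
\]
The prefactor and the shift do not depend on $k$. A permutation commutes with
all $O_k$ up to its sign.
\end{proof}

We call two Bloch functions \emph{equivalent} if they are related by
\eqref{equiv} and a non-zero constant factor. The transformations with
$\beta'=0$ are multiplications by periodic functions, as in \cite{FV1}. Those
with $\beta'\neq0$ have no counterpart at $w=0$, and they make the space of
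parameters compact. Namely, let
\[
\Lambda_\hbar=\Z(1,0)+\Z(0,1)+\Z(\sigma,M\hbar)+\Z(\hbar,\tau)\subset\C^2,
\qquad A_\hbar=(\h\times\h)/(Q\otimes\Lambda_\hbar).
\]
After division of the second coordinate by $M$, the last two generators form
the symmetric matrix
$\left(\begin{smallmatrix}\sigma&\hbar\\ \hbar&\tau/M\end{smallmatrix}\right)$.
Condition \eqref{strip} says exactly that its imaginary part is positive
definite. Hence $\Lambda_\hbar$ is a lattice and $A_\hbar$ is an abelian
variety. This remains true at $\hbar=0$.

By Lemma \ref{sym}, the solutions of \eqref{bae} form a closed analytic subset
\[
X_\hbar\subset A_\hbar\times\PP^{N-1},
\]
the \emph{Hermite--Bethe variety}. It is projective by Chow's theorem, and
$S_N$ acts on it.

\begin{thm}\label{main}
Let $N\geq2$, $m\geq1$, and let $\tau,\sigma$ be any points of the upper half
plane.
\begin{enumerate}
\item[(i)] For every $\hbar\in\Omega$ the projection $X_\hbar\to\PP^{N-1}$ is
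onto. That is, every $E\in\PP^{N-1}$ is the eigenvalue of a Bloch
eigenfunction.
\item[(ii)] Let $\hbar$ lie outside a certain discrete subset of $\Omega$.
Then no non-zero Bloch function is annihilated by all $O_k$. For $E$ outside a
proper algebraic subset of $\PP^{N-1}$ there are, up to equivalence, exactly
$N!$ Bloch eigenfunctions with eigenvalue $E$. If $\psi$ is one of them, they
are the functions $\psi(sx)$, $s\in S_N$.
\end{enumerate}
\end{thm}

The system \eqref{bae} is overdetermined, and it is not clear a priori that it
has solutions. We find them near $\hbar=0$, where the quasi-momentum $y/\hbar$
is large. In the next statement the nomes are allowed to vanish.

Let $|p^*|,|w^*|<1$, and let $y^*$ be regular for $w^*$. Choose $b_*\in\R$ such
that the coordinate $c_{b_*}$ of $\Delta^m\in\Theta(0)$ is non-zero at $p^*$;
if $p^*=0$, take $b_*=b_0$. We normalize coordinate vectors $c=(c_b)$ by
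$c_{b_*}=1$, and denote by $c^0(p)$ the normalized vector of $\Delta^m$.

\begin{proposition}\label{local}
There is a neighbourhood $U$ of $(0,0,c^0(p^*))$ with the following property.
For $(\hbar,p,w,z)$ close to $(0,p^*,w^*,y^*)$, $\hbar\neq0$, there is exactly
one $(\kappa,\nu,c)\in U$ such that
\[
\psi_z(x)=e\bigl((z/\hbar+\kappa)\cdot x\bigr)\sum_{b\in\R}c_bf_b(x;\nu)
\]
is an eigenfunction with eigenvalue $\vartheta(z)$. The triple
$(\kappa,\nu,c)$ is holomorphic in $(\hbar,p,w,z)$, also at $\hbar=0$, where
it equals $(0,0,c^0(p))$.
\end{proposition}

\begin{lemma}\label{all}
Fix $\tau,\sigma$ and a regular point $y^*$. For $\hbar\neq0$ small and $z$
close to $y^*$, every Bloch eigenfunction with eigenvalue $\vartheta(z)$ is
equivalent to $\psi_z(sx)$ for some $s\in S_N$.
\end{lemma}

Both statements are proved in Sect.\ \ref{proofs}.

\begin{proof}[Proof of Theorem \ref{main}]
The $A_\hbar$ form a holomorphic family of compact tori over $\Omega$. So the
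union $X$ of the $X_\hbar$ is an analytic space, and its projection $\pi$ to
the connected manifold $Y=\Omega\times\PP^{N-1}$ is proper. By Remmert's
theorem \cite{GR}, the image of a closed analytic subset of $X$ is analytic.
It is therefore either all of $Y$ or nowhere dense.

Let $V\subset Y$ be the set of $(\hbar,\vartheta(z))$ with $\hbar\neq0$ small
and $z$ close to a regular point $y^*$. It is open by Lemma \ref{free}. By
Proposition \ref{local}, $\pi(X)$ contains $V$. This proves (i).

As $\hbar\to0$, the points of $A_\hbar$ given by the $N!$ functions
$\psi_z(sx)$ tend to the points $(s^{-1}z,0)\in A_0$, which are distinct by
Lemma \ref{free}. Also $G_0f$ tends to a non-zero multiple of $\Delta^{m+1}$.
After shrinking $V$, Lemma \ref{all} thus gives the following over $V$. Each
fibre of $\pi$ is a free orbit of $S_N$. At each of its points the solutions of
\eqref{eig} in $\B(y,\nu)$ form a line, on which $O_0$ does not vanish.

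Consider the subsets of $X$ where the stabilizer in $S_N$ is non-trivial,
where the space of solutions has dimension at least two, and where a non-zero
solution is annihilated by all $O_k$. They are closed and analytic, and their
images miss $V$. So these images are nowhere dense. The same holds for the
irreducible components of $X$ which do not map onto $Y$; their images form a
locally finite family because $\pi$ is proper.

The remaining components have finite fibres over $V$, and hence the same
dimension as $Y$. Their union is therefore a finite unramified covering
outside the image of its singular and critical points, which is again
analytic and nowhere dense. Let $Z$ be the union of all these exceptional
sets. Since $Y\setminus Z$ is connected and meets $V$, the covering has $N!$
sheets. Over $Y\setminus Z$ each fibre is thus one free orbit, and each of its
points gives one class of eigenfunctions.

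The $\hbar$ with $\{\hbar\}\times\PP^{N-1}\subset Z$ form a proper analytic
subset of $\Omega$, which is discrete. For any other $\hbar$, the set $Z$ cuts
out a proper algebraic subset of $\PP^{N-1}$. Finally, a non-zero Bloch
function annihilated by all $O_k$ solves \eqref{eig} for every $E$, so it can
exist only for the excluded values of $\hbar$.
\end{proof}

\section{Formal eigenfunctions}\label{formal}

We first compare the Bloch eigenfunctions with the power series solutions in
both nomes. Let $\mathcal L$ be the ring of formal Laurent series, with poles
of finite order, in the variables $\zeta_i=e(x_i-x_{i+1})$. Consider
\[
\Psi=e\bigl((y/\hbar+b_0)\cdot x\bigr)F,\qquad
F=\sum_{j,l\geq0}p^jw^lF_{jl},\qquad F_{jl}\in\mathcal L .
\]
We require that $F_{00}$ be a power series in the $\zeta_i$, and that the
constant term of $F$ with respect to the $\zeta_i$ be $1$. Write
$O_k\Psi=e((y/\hbar+b_0-\rho)\cdot x)\,\hat O_kF$. Then $\hat O_k$ acts on
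$\mathcal L[[p,w]]$, and its value $\hat O_k^0$ at $p=w=0$ is triangular:
\[
\hat O_k^0\,e(\gamma\cdot x)=\vartheta_k^0(y+\hbar\gamma)\,e(\gamma\cdot x)
+\text{terms with exponents in }\gamma+Q_+\setminus\{0\}.
\]
We call $(\hbar,y)$ \emph{non-resonant} if
$\vartheta^0_1(y+\hbar\gamma)\neq\vartheta^0_1(y)$ for all non-zero
$\gamma\in Q$. Such points are dense.

At a non-resonant point, the equation $O_1\Psi=E_1O_0\Psi$ has a unique
solution $(F,E_1)$ with $E_1\in\C[[p,w]]$. Indeed, the leading terms give
$E_{1,00}=\vartheta_1^0(y)$ and determine $F_{00}$. At order $p^jw^l$ the
equation reads
\begin{equation}\label{rec}
\bigl(\hat O^0_1-\vartheta_1^0(y)\hat O^0_0\bigr)F_{jl}
-E_{1,jl}\,\hat O^0_0F_{00}=\text{terms of lower order}.
\end{equation}
We solve it in order of increasing exponent. The coefficient of
$e(\gamma\cdot x)$ determines that of $F_{jl}$ if $\gamma\neq0$, and
determines $E_{1,jl}$ if $\gamma=0$. All coefficients so obtained are rational
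functions of $e(\hbar/2)$ and the $e(\omega_i\cdot y)$, regular at
non-resonant points. We define $E_k\in\C[[p,w]]$ as the ratio of the constant
terms of $\hat O_kF$ and $\hat O_0F$.

\begin{thm}\label{conv}
Let $(\hbar,y)$ be non-resonant, and suppose that the coefficients of
$e(Nm\omega_i\cdot x)$, $1\leq i<N$, in $F_{00}$ do not vanish. (None of them
vanishes identically.) Then all $F_{jl}$ are Laurent polynomials. For small
$|p|,|w|$ the series $E_k$ converge, the series $\Psi$ converges locally
uniformly on $\h$, and its sum is a Bloch eigenfunction with eigenvalue
$(1:E_1:\dots:E_{N-1})$.
\end{thm}

For the single coefficient $F_{00}$, this termination is the known one which
gives the Baker--Akhiezer function of the Macdonald operators \cite{C}.

\begin{proof}
Apply Proposition \ref{local} with $p^*=w^*=0$. For small $\hbar$ we can solve
$y=z+\hbar\kappa$ for $z$. So, for $(\hbar,y)$ in a non-empty open set $W$,
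there is an eigenfunction $e(y\cdot x/\hbar)\sum c_bf_b(x;\nu)$ with
$c_{b_0}=1$ which is holomorphic near $p=w=0$. By (a) and (b) its Taylor
series has the form required of $\Psi$. Hence it equals $\Psi$ at the
non-resonant points of $W$.

For an arbitrary non-resonant point, define series $c_b$ and
$Z_i=e(\omega_i\cdot\nu)$ in $\C[[p,w]]$ by reading off the coefficients of
$\Psi$ as in (a). On $W$ the $Z_i$ are invertible, which proves the claim in
parentheses. In general they are invertible by assumption. The identities
\begin{equation}\label{ids}
\Psi=e(y\cdot x/\hbar)\sum c_bf_b(x;\nu),\qquad O_k\Psi=E_kO_0\Psi,
\end{equation}
amount, coefficient by coefficient, to identities between rational functions.
They hold on a dense subset of $W$, and therefore at every point satisfying
the hypotheses. In particular the $F_{jl}$ are Laurent polynomials.

Now fix such a point. The equations
\[
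(G_k-E_kG_0)\sum c_bf_b=0
\]
are holomorphic in the finitely many unknowns $(c,Z,E)$, with $c_{b_0}=1$, and
in $(p,w)$ near zero. By \eqref{ids} they have a formal solution. Their
differential with respect to $(c,Z,E)$ at $p=w=0$ is injective. Indeed, a
vector in the kernel gives a Laurent polynomial $\delta F$ with zero constant
term such that $(\delta F,\delta E_1)$ solves \eqref{rec} with zero right-hand
side. So $\delta F=0$ and $\delta E_1=0$. Then $\delta c=\delta Z=0$ by (a),
and $\delta E_k=0$ by the $k$th equation.

Finitely many values of the equations thus form a square system with
invertible Jacobian. By the implicit function theorem its formal solution
converges. The other equations hold because their Taylor series vanish.
\end{proof}

Next we ask whether anything is lost by considering only Bloch functions. The
Hamiltonians $H_k$ act on $\mathcal M[[w]]$, where $\mathcal M$ is the field of
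all meromorphic functions on $\h$. Let $K\subset\mathcal M$ be the subfield of
functions periodic under $\hbar P$.

\begin{thm}\label{span}
Fix $\tau$, and let $E_k=\vartheta_k^0(y^*)$, where the $e(y_i^*)$ are
distinct. For small $\hbar\neq0$ there is a Bloch eigenfunction $\psi$ with
eigenvalue $E$ which is holomorphic near $w=0$. Every solution
$\chi\in\mathcal M[[w]]$ of $H_k\chi=E_k\chi$, $1\leq k<N$, is uniquely of the
form $\sum_{s\in S_N}a_s(x)\psi(sx)$ with $a_s\in K[[w]]$.
\end{thm}

\begin{proof}
Take $\psi=\psi_z$ from Proposition \ref{local}, with $w^*=0$ and $z=z(w)$
determined by $\vartheta(z)=E$. It suffices to prove the statement on $\chi$
at $w=0$. One can then subtract from $\chi$ the combination which gives its
leading coefficient, divide by $w$, and repeat.

Let $T_i$ be the shift by $\hbar$ times the projection of the $i$th unit
vector. At $w=0$ we have $H_k=\sum_{|I|=k}A_I(x)\prod_{i\in I}T_i$, where
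$A_I=1+O(\hbar)$ off the walls. We add the equation $H_N\chi=E_N\chi$, where
$H_N=T_1\cdots T_N$ and $E_N=1$.

The $N!$ monomials $T^n$ with $0\leq n_i\leq N-i$, which we call basic, form a
basis of the polynomial ring modulo the elementary symmetric polynomials. They
have degree at most $d=N(N-1)/2$. Hence at $\hbar=0$ the basic monomials and
the expressions $T^{n'}(H_k-E_k)$ of degree at most $d+1$ span all polynomials
of degree at most $d+1$. This is the non-vanishing of a minor, so it remains
true over $\mathcal M$ for small $\hbar$. Consequently, for every solution
$\chi$, the vector $v=(T^n\chi)_{n\text{ basic}}$ obeys $T_iv=C_iv$, with
matrices $C_i$ over $\mathcal M$ which do not depend on $\chi$.

Let $\mathsf V$ be the matrix whose columns are these vectors for the $N!$
functions $\psi(sx)$. Divide each column by its function and let $\hbar\to0$.
The limit is the matrix of values of the basic monomials on the orbit of
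$(e(y_i^*))$. It is invertible, because these monomials span the functions on
the orbit. So $\mathsf V$ is invertible for small $\hbar$, and
$\mathsf V^{-1}v$ is invariant under all $T_i$. Its components are the unique
coefficients $a_s\in K$.
\end{proof}

\section{Two particles}\label{two}

Let $N=2$ and $u=x_1-x_2$. Then
\[
O_k\psi(u)=\sum_{j\equiv k\ (2)}w^{(j^2-k)/4}\,\theta(u-m\hbar j)\,\psi(u+\hbar j),
\qquad k=0,1,
\]
and the Bloch functions are the multiples of Hermite's products
$e(cu)\prod_{l=1}^m\theta(u+a_l)$. At $w=0$, the operator $O_0^{-1}O_1$ is the
$q$-deformed Lam\'e operator of \cite{FV1}. Theorem \ref{main} extends to
$w\neq0$ the fact, proved there, that a generic eigenvalue belongs to exactly
two such products.

For $m=1$ the Bethe equations are easily written out. Let
$\xi_r(v)=\sum_{l\equiv r\ (2)}e(\tau l^2/4+lv/2)$, for $r=0,1$. The product
$\theta(v+v')\theta(v-v')$ is a constant multiple of
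$\xi_0(2v)\xi_1(2v')-\xi_1(2v)\xi_0(2v')$. So for $\psi=e(cu)\theta(u+a)$ we
get
\[
O_k\psi=\mathrm{const}\;e(cu)\bigl(\Xi_{k1}\,\xi_0(2u+a)-\Xi_{k0}\,\xi_1(2u+a)\bigr),
\]
with the genus two theta functions
\[
\Xi_{kr}=\sum_{j\equiv k\ (2)}w^{(j^2-k)/4}\,e(c\hbar j)\,\xi_r(a+2\hbar j).
\]
Thus $\psi$ is an eigenfunction if and only if
$\Xi_{00}\Xi_{11}=\Xi_{01}\Xi_{10}$. The eigenvalue is $(\Xi_{0r}:\Xi_{1r})$,
for any $r$ for which this is defined. At $w=0$ the equation reduces to the
Bethe equation $e(2c\hbar)=\theta(a-\hbar)/\theta(a+\hbar)$ of \cite{FV1}.

\section{Proofs}\label{proofs}

It remains to prove Proposition \ref{local} and Lemma \ref{all}. Let $z$ be
regular. In \eqref{G} put $y=z+\hbar\kappa$ and $f=\sum c_bf_b(x;\nu)$, and
define
\[
\Phi_k=\hbar^{-1}\bigl(G_k-h_k(z)G_0\bigr)f,\qquad 1\leq k<N .
\]
The function $e(y\cdot x/\hbar)f$ has eigenvalue $\vartheta(z)$ if and only if
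all $\Phi_k$ vanish. The $\Phi_k$ are holomorphic at $\hbar=0$, and expansion
of \eqref{G} to first order gives
\begin{equation}\label{Phi0}
\Phi_k\big|_{\hbar=0}=\frac{\vartheta_0(z)}{2\pi i}\,\nabla h_k(z)\cdot
\bigl(\Delta\nabla f-mf\nabla\Delta+2\pi i\kappa\,\Delta f\bigr).
\end{equation}
The vectors $\nabla h_k(z)$ form a basis of $\h$. So at $\hbar=0$ the equations
say that $e(\kappa\cdot x)f/\Delta^m$ is constant. The main step is to continue
this solution to all orders in $\hbar$.

\begin{lemma}\label{wkb}
Let $p,w\neq0$ and let $z$ be regular. The equations $\Phi_k=0$ have a
solution $(\kappa,\nu,c)$ in formal power series in $\hbar$ such that
$\kappa=\nu=0$ and $f=\Delta^m$ at $\hbar=0$.
\end{lemma}

\begin{proof}
Let $\tilde G_k$ be the operator \eqref{G} with $y=z$, expanded in powers of
$\hbar$. Its coefficients are differential operators with entire coefficients.
Put
\[
D_k=\Delta^{-m-1}\tilde G_k\Delta^m=\sum_{\mu\in\omega_k+Q}w^{d(\mu)}e(\mu\cdot z)\,
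\frac{\Delta(x-m\hbar\mu)\Delta(x+\hbar\mu)^m}{\Delta(x)^{m+1}}\,
e^{\hbar\mu\cdot\nabla}.
\]
The fraction is $1+O(\hbar^2)$. It is elliptic, that is, meromorphic and
periodic under $P+\tau P$, and it has poles only on the walls. Thus $D_0$ is
invertible, the series $D_0^{-1}D_k$ have elliptic coefficients with poles on
the walls, and
\[
D_0^{-1}D_k=h_k(z)+\frac{\hbar}{2\pi i}\nabla h_k(z)\cdot\nabla+O(\hbar^2).
\]

These series commute. Indeed, each coefficient of a commutator is meromorphic
in $w$ in the unit disc, with denominator a power of $\vartheta_0(z)$, and is
holomorphic at $w=0$. Its Taylor series there vanishes by Theorem \ref{comm},
because $D_0^{-1}D_k$ is the expansion of $H_k$ conjugated by
$e(z\cdot x/\hbar)\Delta^m$. Taking linear combinations of the
$\hbar^{-1}(D_0^{-1}D_k-h_k(z))$, we obtain commuting operators
\[
L_i=\partial_i+\sum_{j\geq1}\hbar^jL_i^{(j)},\qquad 1\leq i<N,
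\]
where $\partial_i$ are the derivatives in linear coordinates on $\h$. We solve
$L_ig=0$ in four steps.

\emph{1. Local solutions.} In a ball which does not meet the walls there is a
solution $g=1+O(\hbar)$. For if $L_ig=\hbar^jr_i+O(\hbar^{j+1})$ for all $i$,
then commutativity gives $\partial_ir_l=\partial_lr_i$, and we can subtract
from $g$ a primitive of $\hbar^j\sum r_i\,dx_i$. The closed form
$a=d\log g=\sum_{j\geq1}\hbar^ja^{(j)}$ has components
\[
a_i=-\sum_{j\geq1}\hbar^jg^{-1}L_i^{(j)}g .
\]
Each $g^{-1}L_i^{(j)}g$ is a differential polynomial in the components of $a$
with elliptic coefficients. By induction, the $a^{(j)}$ do not depend on any
choice. They are closed elliptic one-forms on $\h$ with poles on the walls.

\emph{2. There is no monodromy.} Fix $j$. The residue of the closed form
$a^{(j)}$ is constant along each wall. The lattice $P+\tau P$ permutes the
walls $x_k-x_l\in\Z+\tau\Z$ transitively, so they all have the same residue
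$r_{kl}$. Restrict $a^{(j)}$ to a line $x+v\lambda$, $v\in\C$, with
$\lambda\in P$ and $x$ generic. We obtain an elliptic differential in $v$ with
periods $1,\tau$. In a period cell the line meets the walls of type $(k,l)$ in
$(\lambda_k-\lambda_l)^2$ points. The residue theorem gives
\[
\sum_{k<l}r_{kl}(\lambda_k-\lambda_l)^2=0\qquad\text{for all }\lambda\in\Z^N .
\]
The coefficient of $\lambda_k\lambda_l$ shows that $r_{kl}=0$. Since the first
homology of the complement of the walls in $\h$ is generated by small loops
around them, $a^{(j)}$ has a meromorphic primitive $g^{(j)}$ on $\h$. Then
$g=\exp\sum_j\hbar^jg^{(j)}$ is a solution whose coefficients are meromorphic
on $\h$, with poles only on the walls.

\emph{3. There are no poles.} Write $\Delta^mg=\sum\hbar^j\varphi_j$, with
$\varphi_0=\Delta^m$. We have
$(\tilde G_k-h_k(z)\tilde G_0)\sum\hbar^j\varphi_j=0$. Suppose that
$\varphi_0,\dots,\varphi_{j-1}$ are entire. By \eqref{Phi0} with $\kappa=0$,
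the coefficient of $\hbar^{j+1}$ in this equation shows that
$\Delta\nabla\varphi_j-m\varphi_j\nabla\Delta$ is entire. Suppose that
$\varphi_j$ has a pole of order $n\geq1$ on a wall. At a generic point of the
wall we may use $\Delta$ as a transversal coordinate. The operator
$\Delta\,\partial/\partial\Delta-m$ multiplies the leading polar term by
$-n-m\neq0$, a contradiction. Hence $\varphi_j$ is entire.

\emph{4. Multipliers.} Each $g^{(j)}$ changes by constants under $P+\tau P$.
So there are series $\kappa,\nu\in\hbar\,\h[[\hbar]]$ such that, for
$\lambda\in P$,
\[
g(x+\lambda)=e(\kappa\cdot\lambda)g(x),\qquad
g(x+\tau\lambda)=e((\tau\kappa-\nu)\cdot\lambda)g(x).
\]
The series $f=e(-\kappa\cdot x)\Delta^mg$ has entire coefficients and obeys
the relations which define $\Theta(\nu)$. Comparing Fourier coefficients, we
get $f=\sum c_bf_b(x;\nu)$ with $c_b\in\C[[\hbar]]$. This is the required
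solution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
By \eqref{Phi0}, the point $(0,0,c^0(p))$ solves $\Phi_k=0$ at $\hbar=0$. We
claim that the differential of $(\Phi_k)$ with respect to $(\kappa,\nu,c)$ is
injective at this point, for $(p,w,z)=(p^*,w^*,y^*)$.

Let $(\delta\kappa,\delta\nu,\delta c)$ be in the kernel, and let $\delta f$ be
the corresponding variation of $f$. Then
$\nabla(\delta f/\Delta^m)=-2\pi i\,\delta\kappa$. As $\delta f/\Delta^m$ is
periodic under $P$, we get $\delta\kappa=0$, and $\delta f$ is a multiple of
$\Delta^m$. Its Fourier coefficient at $b_*$ vanishes, so $\delta f=0$. By (a),
$\delta c=0$. The Fourier coefficient of $\delta f$ at $b_*+Nm\omega_i$ is now
$2\pi i\,\omega_i\cdot\delta\nu$ times that of $f$. The latter is non-zero.
This is clear if $p^*\neq0$, and follows from (a) if $p^*=0$. So
$\delta\nu=0$, and the claim is proved.

We can therefore select finitely many values $\Phi_k(x)$ which form a square
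system with invertible Jacobian. By the implicit function theorem this system
has a unique solution $(\kappa,\nu,c)$ in a neighbourhood $U$. The solution is
holomorphic in $(\hbar,p,w,z)$ and equals $(0,0,c^0(p))$ at $\hbar=0$.

We must show that it solves all the equations. By continuity we may assume
$p,w\neq0$. Normalize the formal solution of Lemma \ref{wkb} by $c_{b_*}=1$. It
solves the square system, and so it is the Taylor series in $\hbar$ of
$(\kappa,\nu,c)$. Thus every $\Phi_k(x)$, evaluated on this holomorphic
solution, vanishes to infinite order at $\hbar=0$. Hence it vanishes
identically.
\end{proof}

\begin{proof}[Proof of Lemma \ref{all}]
Suppose the lemma is false. Then there are $\hbar_n\to0$, $z_n\to y^*$ and
eigenfunctions $e(y_n\cdot x/\hbar_n)f_n$, with $f_n\in\Theta(\nu_n)$ and
eigenvalue $\vartheta(z_n)$, which are not equivalent to any $\psi_{z_n}(sx)$.
The lattices $\Lambda_{\hbar_n}$ tend to the lattice $\Lambda_0$. So by Lemma
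\ref{sym} we may assume that $(y_n,\nu_n)$ is bounded. Rescaling $f_n$ and
passing to a subsequence, we get $y_n\to y$, $\nu_n\to\nu$ and $f_n\to f\neq0$.
By \eqref{G}, locally uniformly in $x$,
\begin{equation}\label{est}
G_kf_n=\vartheta_k(y_n)\Delta f_n+O(\hbar_n).
\end{equation}
Hence $\vartheta(y)=\vartheta(y^*)$. By Lemmas \ref{free} and \ref{sym} we may
apply a fixed permutation and an equivalence with fixed $\beta,\beta'$, and so
assume that $y=y^*$.

Insert \eqref{est} into the eigenvalue equations at a point where
$\Delta f\neq0$. This gives $h_k(y_n)-h_k(z_n)=O(\hbar_n)$. The $h_k$ are local
coordinates, so $\kappa_n=(y_n-z_n)/\hbar_n$ is bounded, and we may assume
$\kappa_n\to\kappa$. Passing to the limit in $\Phi_k=0$ and using
\eqref{Phi0}, we find that $f$ is a multiple of $e(-\kappa\cdot x)\Delta^m$.
Since $f\in\Theta(\nu)$, this forces $\kappa\in Q$ and $\nu-\tau\kappa\in Q$.

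By the first statement of Lemma \ref{sym}, the same eigenfunctions are
described by the data $\kappa_n-\kappa$, $\nu_n-\nu$ and $e(\kappa\cdot x)f_n$.
After normalization these data tend to $(0,0,c^0(p))$, and so they lie in $U$
for large $n$. By the uniqueness in Proposition \ref{local}, the $n$th
eigenfunction is then a multiple of $\psi_{z_n}$. This is a contradiction.
\end{proof}

\begin{thebibliography}{BMMM}

\bibitem[AKMM]{AKMM} H. Awata, H. Kanno, A. Mironov and A. Morozov,
\emph{On a complete solution of the quantum Dell system},
JHEP 04 (2020), 212.

\bibitem[Bi]{Bi} E. Billey,
\emph{Algebraic nested Bethe ansatz for the elliptic Ruijsenaars model},
arXiv:math/9806068.

\bibitem[BMMM]{BMMM} H. W. Braden, A. Marshakov, A. Mironov and A. Morozov,
\emph{On double-elliptic integrable systems 1. A duality argument for the case
of $SU(2)$}, Nucl. Phys. B 573 (2000), 553--572.

\bibitem[C]{C} O. Chalykh,
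\emph{Macdonald polynomials and algebraic integrability},
Adv. Math. 166 (2002), 193--259.

\bibitem[CEO]{CEO} O. Chalykh, P. Etingof and A. Oblomkov,
\emph{Generalized Lam\'e operators},
Comm. Math. Phys. 239 (2003), 115--153.

\bibitem[FV1]{FV1} G. Felder and A. Varchenko,
\emph{Algebraic Bethe ansatz for the elliptic quantum group
$E_{\tau,\eta}(sl_2)$}, Nucl. Phys. B 480 (1996), 485--503,
arXiv:q-alg/9605024.

\bibitem[FV2]{FV2} G. Felder and A. Varchenko,
\emph{Three formulas for eigenfunctions of integrable Schr\"odinger operators},
Compositio Math. 107 (1997), 143--175.

\bibitem[GR]{GR} H. Grauert and R. Remmert,
\emph{Coherent analytic sheaves}, Springer, 1984.

\bibitem[GZ]{GZ} A. Grekov and A. Zotov,
\emph{Characteristic determinant and Manakov triple for the double elliptic
integrable system}, arXiv:2010.08077.

\bibitem[K]{K} P. Koroteev,
\emph{The Diamond of Integrability}, arXiv:2612.14966.

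\bibitem[KS]{KS} P. Koroteev and S. Shakirov,
\emph{The quantum DELL system}, Lett. Math. Phys. 110 (2020), 969--999,
arXiv:1906.10354.

\bibitem[KZ]{KZ} I. Krichever and A. Zabrodin,
\emph{Spin generalization of the Ruijsenaars--Schneider model, the non-abelian
2D Toda chain, and representations of the Sklyanin algebra},
Russian Math. Surveys 50 (1995), 1101--1150.

\bibitem[LNS]{LNS} E. Langmann, M. Noumi and J. Shiraishi,
\emph{Construction of eigenfunctions for the elliptic Ruijsenaars difference
operators}, Comm. Math. Phys. 391 (2022), 901--950.

\bibitem[MM]{MM} A. Mironov and A. Morozov,
\emph{On the status of DELL systems}, arXiv:2309.06403.

\bibitem[R]{R} S. N. M. Ruijsenaars,
\emph{Complete integrability of relativistic Calogero--Moser systems and
elliptic function identities}, Comm. Math. Phys. 110 (1987), 191--213.

\bibitem[WW]{WW} E. T. Whittaker and G. N. Watson,
\emph{A course of modern analysis}, 4th ed., Cambridge University Press, 1927.

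\end{thebibliography}

\end{document}
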